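\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{observation}{Observation}
\newtheorem{definition}{Definition}
\newtheorem{claim}{Claim}[section]
\newtheorem{reduction}{Reduction Rule}[section]

\newcommand{\df}{\operatorname{def}}
\newcommand{\nedg}{\overline{e}}

\begin{document}

\title{An exact solution of the Erd\H{o}s--Laskar problem on chordal subgraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $f(n,m)$ be the largest integer such that every graph with $n$ vertices and $m$ edges has a chordal subgraph with at least $f(n,m)$ edges. The problem of finding $f(n,m)$ was posed by Erd\H{o}s and Laskar in 1985. We solve it for all $n$ and $m$. Writing $t_k(n)$ for the number of edges of the $k$-partite Tur\'an graph, we prove that if $t_k(n)<m\le t_{k+1}(n)$, then
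\[
f(n,m)=kn-\binom{k+1}{2}-D,
\]
where $D$ is the largest integer with $0\le D<n/k$ and $t_{k+1}(n+D)-nD\ge m$. Previously, Gishboliner and Sudakov had found $f(n,m)$ exactly for $m\le t_3(n)+1$, and up to an error of $O(\sqrt n)$ for each fixed $k$. The case $m=t_k(n)+1$ of our theorem confirms their conjecture, which was open for all $k\ge4$.

The proof is elementary and gives a polynomial-time algorithm that finds the subgraph. It also shows that, for every $n$, the number of edge deletions needed to make an $n$-vertex graph chordal is maximized by a Tur\'an graph.
\end{abstract}

\section{Introduction}\label{sec:intro}

A graph is \emph{chordal} if it has no induced cycle of length at least four. A dense graph need not have a dense chordal subgraph. For example, all chordal subgraphs of a complete bipartite graph are forests. However, if we add one edge to $K_{n/2,n/2}$, then the size of a largest chordal subgraph jumps from $n-1$ to $3n/2-1$. How large a chordal subgraph is forced by the number of edges alone? Where are the jumps, and what happens between them?

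These questions go back to Erd\H{o}s and Laskar~\cite{EL85}. Let $\sigma(G)$ be the maximum number of edges in a chordal subgraph of $G$, and let $f(n,m)$ be the minimum of $\sigma(G)$ over all graphs with $n$ vertices and $m$ edges. We denote by $T_k(n)$ the \emph{Tur\'an graph}, that is, the complete $k$-partite graph on $n$ vertices whose part sizes differ by at most one, and by $t_k(n)$ its number of edges. For every $m$ with $1\le m\le\binom n2$, there is a unique $k\ge 1$ such that $t_k(n)<m\le t_{k+1}(n)$. Our results are the following.

\medskip\noindent\emph{The exact formula.} We determine $f(n,m)$ with no restriction on $n$, $m$ or $k$.

\begin{theorem}\label{thm:main}
Let $k,n\ge1$ and $t_k(n)<m\le t_{k+1}(n)$. Let $D$ be the largest integer such that
\[
0\le D<n/k\qquad\text{and}\qquad t_{k+1}(n+D)-nD\ge m.
\]
Then
\[
f(n,m)=kn-\binom{k+1}{2}-D.
\]
Moreover, given a graph with $n$ vertices and $m$ edges, a chordal subgraph with at least $f(n,m)$ edges can be found in polynomial time.
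\end{theorem}

The number $D$ exists because $0$ satisfies both conditions. Taking $m$ just above a Tur\'an number, we obtain Conjecture~1.1 of Gishboliner and Sudakov~\cite{GS23}.

\begin{corollary}\label{cor:plusone}
For all $n>k\ge1$, we have $f(n,t_k(n)+1)=kn-\lceil n/k\rceil+2-\binom{k+1}{2}$.
\end{corollary}

\noindent\emph{Graphs farthest from chordal.} In an earlier paper, Erd\H{o}s and Laskar~\cite{EL83} studied the least number of edge deletions that suffices to make every $n$-vertex graph chordal. They showed that this number is $n^2/2-(1+o(1))\sqrt2\,n^{3/2}$. The relevant value of $k$ is of order $\sqrt n$. Since Theorem~\ref{thm:main} allows $k$ to grow with $n$, it gives the exact answer here as well.

\begin{corollary}\label{cor:deletion}
The maximum of $|E(G)|-\sigma(G)$ over all $n$-vertex graphs $G$ is attained by a Tur\'an graph and equals
\[
\max_{1\le r\le n}t_r(n-r)=\frac{n^2}{2}-\sqrt2\,n^{3/2}+\frac{5n}{4}+O(\sqrt n).
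\]
\end{corollary}

\medskip\noindent\textbf{Previous work.}
Erd\H{o}s and Laskar~\cite{EL85} proved that $f(n,t_2(n)+1)\ge(1+\varepsilon)n$ for some $\varepsilon>0$ and large $n$. Erd\H{o}s, Gy\'arf\'as, Ordman and Zalcstein~\cite{EGOZ89} showed that $f(n,n^2/4+1)=3n/2-1$ for even $n$. They also proved that more than $n^2/3$ edges force a chordal subgraph with $7n/3-6$ edges, and conjectured that the right bound is $8n/3-4$; see also~\cite{Gy13}.

The strongest earlier results are due to Gishboliner and Sudakov~\cite{GS23}. They determined $f(n,m)$ for all $m\le t_3(n)+1$. This covers the cases $k\le2$ of Theorem~\ref{thm:main} and the case $k=3$ of Corollary~\ref{cor:plusone}. For fixed $k$ and $t_k(n)<m\le t_{k+1}(n)$, they proved that
\begin{equation}\label{eq:GS}
f(n,m)=\Big(k-\frac1k\Big)n+\sqrt{\frac{2(k+1)(m-t_k(n))}{k}}-\binom{k+1}{2}-O(\sqrt n).
\end{equation}
Their upper bound comes from a complete $k$-partite graph with a complete bipartite graph placed in one part. We use the same construction, so the new part of Theorem~\ref{thm:main} is the lower bound. Large chordal subgraphs have also been studied in random graphs~\cite{KZ24} and under spectral assumptions~\cite{LLZ25}.

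Our proof uses three earlier ideas. Deleting vertices and restoring them as simplicial vertices is the inductive scheme of~\cite{EGOZ89}. Requiring the chordal subgraph to contain a prescribed clique is the strengthening used in~\cite{GS23} for $k=2,3$. The first clique is found by the greedy procedure of Edwards~\cite{Ed77} and Faudree~\cite{Fa92}, as analyzed by Bollob\'as and Nikiforov~\cite{BN05}. The new ingredient is a sequence of potentials that depend on both the graph and the prescribed clique. The potentials allow this clique to move, grow and shrink during the induction. They also make a single averaging argument sufficient to find the next move for every $k$.

\medskip\noindent\textbf{Organization of the paper.}
Section~\ref{sec:prelim} contains notation and auxiliary facts. The upper bound is proved in Section~\ref{sec:upper}. In Section~\ref{sec:clique}, we define the potentials and prove the main lemma. We derive Theorem~\ref{thm:main} and its corollaries in Section~\ref{sec:formula}, and list open problems in Section~\ref{sec:concl}.

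\section{Preliminaries}\label{sec:prelim}

\noindent\textbf{Graphs.}
All graphs are finite and simple. For a graph $G$, we write $n=|V(G)|$, $e(G)=|E(G)|$ and $\nedg(G)=\binom n2-e(G)$. The \emph{non-degree} of a vertex $v$ is $c_G(v)=n-d_G(v)$. It counts the vertices that are not adjacent to $v$, \emph{including $v$ itself}. For $X\subseteq V(G)$, let $c_G(X)=\sum_{x\in X}c_G(x)$. We omit the subscript when the graph is $G$. Note that $c(V(G))=n+2\nedg(G)=n^2-2e(G)$.

For a clique $K$ and a vertex $v$, let
\[
S_K(v)=K\setminus N_G(v)\qquad\text{and}\qquad s_K(v)=|S_K(v)|.
\]
Thus $S_K(v)=\{v\}$ for $v\in K$, and $s_K(v)=0$ if and only if $v$ is a common neighbor of the vertices of $K$. Double counting gives
\begin{equation}\label{eq:count}
\sum_{v\in V(G)}(s_K(v)-1)=c(K)-n,\qquad \sum_{v\in V(G)}c(S_K(v))=\sum_{x\in K}c(x)^2.
\end{equation}
In particular, a clique $K$ with $c(K)<n$ has a common neighbor.

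\medskip\noindent\textbf{Chordal graphs.}
We use two standard facts; see~\cite{Go80}. A graph that is both chordal and bipartite is a forest. A chordal graph stays chordal when we add a \emph{simplicial} vertex, that is, a vertex whose neighborhood is a (possibly empty) clique.

\medskip\noindent\textbf{Triangular numbers.}
For an integer $a$, let $a^+=\max\{a,0\}$ and
\[
\tau(a)=\binom{a^++1}{2},\qquad g(a)=a+\tau(a-1)=\begin{cases}\tau(a)&\text{if }a\ge0,\\ a&\text{if }a\le0.\end{cases}
\]
We have $\tau(a)-\tau(a-1)=a^+$ and $\tau(a)\ge g(a)\ge a$ for all $a$. Also, $2\tau(a)=a(a+1)$ for $a\ge-1$, and $\tau(a+b)\ge\tau(a)+\tau(b)$ for $a,b\ge0$.

\begin{observation}\label{obs:tau}
If $u\ge0$ and $a,a'\ge-u$ are integers, then $\tau(a+a'+u)\ge g(a)+g(a')+u$.
\end{observation}

\begin{proof}
Assume that $a\ge a'$. If $a'\ge0$, the left side is at least $\tau(a)+\tau(a')+\tau(u)$. If $a\ge0>a'$, it is at least $\tau(a)+\tau(a'+u)\ge\tau(a)+a'+u$. If $a<0$, it is at least $a+a'+u$.
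\end{proof}

\noindent\textbf{Tur\'an graphs.}
Let $\bar t_r(n)=\binom n2-t_r(n)$. Counting the pairs inside the parts of $T_r(n)$ gives
\begin{equation}\label{eq:turan}
\bar t_r(n)=\ell n-r\tau(\ell)\qquad\text{for }\ell=\lfloor n/r\rfloor.
\end{equation}

The next statement follows from~\cite[Theorem~1]{BN05}. We include a short proof.

\begin{proposition}[\cite{BN05}]\label{prop:greedy}
If $e(G)>t_k(n)$, then $G$ has a clique $Y$ with $|Y|=k$ and $c(Y)<n$. Such a clique can be found in polynomial time.
\end{proposition}

\begin{proof}
Let $U_1=V(G)$. For $i=1,2,\dots$, choose $x_i\in U_i$ of minimum non-degree $c_i=c_G(x_i)$, and put $U_{i+1}=U_i\cap N_G(x_i)$. Stop at the first $q$ such that $q=k$ or $U_{q+1}=\emptyset$. It suffices to prove that $c_1+\dots+c_q<n$, since then $U_{q+1}\ne\emptyset$ and so $q=k$.

Let $a_i=|U_i\setminus U_{i+1}|$ for $i<q$, and let $a_q=|U_q|$. Then $\sum_i a_i=n$, $a_i\le c_i$ for $i<q$, and $c_1\le\dots\le c_q$. Suppose that $\sum_i c_i\ge n$. Then there are integers $0\le b_i\le c_i$ with $\sum_i b_i=n$ and $b_i\ge a_i$ for $i<q$. Hence
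\[
n^2-2e(G)=c(V(G))\ge\sum_i a_ic_i\ge\sum_i b_ic_i\ge\sum_i b_i^2\ge n^2-2t_k(n),
\]
a contradiction.
\end{proof}

\section{Graphs without large chordal subgraphs}\label{sec:upper}

In this section we prove the upper bound of Theorem~\ref{thm:main}. The construction and its analysis are those of~\cite{GS23}, with integer parameters. For fixed $n$ and $k$ and an integer $d\ge0$, let
\begin{equation}\label{eq:M}
M(d)=t_{k+1}(n+d)-nd=\binom n2-\bar t_{k+1}(n+d)+\binom d2.
\end{equation}

\begin{lemma}\label{lem:upper}
Let $0\le d<n/k$ and $M(d)>t_k(n)$. Then there is a graph $G$ with $n$ vertices and $M(d)$ edges such that $\sigma(G)\le kn-\binom{k+1}{2}-d$. For $d=0$, one can take $G=T_{k+1}(n)$.
\end{lemma}

\begin{proof}
Let $n_1,\dots,n_{k+1}$ be the part sizes of $T_{k+1}(n+d)$. Each is at least $d$, because $n+d>(k+1)d$. Take disjoint sets $Z,A_1,\dots,A_{k+1}$ with $|Z|=d$, $|A_i|=n_i-d$ for $i\le2$, and $|A_i|=n_i$ for $i\ge3$. Their union has $n$ elements and is the vertex set of $G$. Two distinct vertices are nonadjacent exactly when one of the sets
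\[
A_1\cup Z,\quad A_2\cup Z,\quad A_3,\ \dots,\ A_{k+1}
\]
contains both. Then $\nedg(G)=\sum_i\binom{n_i}{2}-\binom d2$, so $e(G)=M(d)$. Every $A_i$ is nonempty, as otherwise $G$ would be $k$-partite.

For $1\le i<j\le k+1$, let $B_{ij}=A_i\cup A_j\cup Z$ if $i=1$ and $j\ge3$, and let $B_{ij}=A_i\cup A_j$ otherwise. The graphs $G[B_{ij}]$ are bipartite and cover $E(G)$. Each vertex of $Z$ is in $k-1$ of the sets $B_{ij}$, and each other vertex is in $k$ of them. If $H$ is a chordal spanning subgraph of $G$, then every $H[B_{ij}]$ is a forest. Therefore,
\[
e(H)\le\sum_{i<j}(|B_{ij}|-1)=kn-d-\binom{k+1}{2}.\qedhere
\]
\end{proof}

\section{Chordal subgraphs containing a given clique}\label{sec:clique}

In this section we prove the lemma behind the lower bound. We fix $k\ge1$ throughout.

For a clique $K$ of $G$, a \emph{$K$-subgraph} of $G$ is a chordal spanning subgraph in which $K$ is a clique. The \emph{deficit} of a graph $H$ is
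\[
\df(H)=k|V(H)|-\binom{k+1}{2}-e(H).
\]
The deficit may be negative. For every integer $j$, we define the \emph{potential}
\[
P_j(G,K)=jn-\nedg(G)-k\tau(j)+\sum_{x\in K}\tau(j-c(x)).
\]

This definition is related to Zykov's symmetrization~\cite{Zy49}. Suppose that we add nonadjacent twins of each $x\in K$ for as long as its non-degree is less than $j$. Then $jn-\nedg(G)$ grows by exactly the last sum. By Tur\'an's theorem, $k\tau(j)$ is the maximum of $j|V(F)|-\nedg(F)$ over all $K_{k+1}$-free graphs $F$. So $P_j(G,K)$ measures how far a blow-up of $G$ at $K$ exceeds the Tur\'an bound. The proofs below do not rely on this interpretation.

\begin{definition}\label{def:state}
A \emph{state} is a quadruple $(G,K,\ell,\delta)$, where $K$ is a clique of $G$ with $|K|\ge k+1$ and $\ell,\delta$ are integers, such that
\begin{itemize}
\item[(S1)] $P_j(G,K)>\tau(\ell-\delta)$ for every integer $j\ge\ell$, and
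\item[(S2)] $|K|=k+1$ or $\ell\le|V(G)\setminus K|+1$.
\end{itemize}
A \emph{solution} of the state is a $K$-subgraph $H$ of $G$ with $\df(H)<\delta$.
\end{definition}

Since $P_j(G,K)\le0$ for $j\le0$, every state has $\ell\ge1$.

\begin{lemma}\label{lem:main}
Every state $(G,K,\ell,\delta)$ has a solution, and one can be found in time polynomial in $n+\ell$.
\end{lemma}

In Subsection~\ref{sec:tech}, we describe how deficits and potentials change under local operations. We prove Lemma~\ref{lem:main} in Subsection~\ref{sec:rules}.

\subsection{Technical lemmas}\label{sec:tech}

Let $H_K$ be the spanning subgraph of $G$ formed by all edges with at least one end in the clique $K$. It is obtained from $K$ by adding simplicial vertices, so it is a $K$-subgraph.

\begin{lemma}\label{lem:lift}
Let $K$ be a clique of $G$ of size $k+h$, where $h\ge1$, and let $N=n-|K|$.
\begin{itemize}
\item[(i)] $\df(H_K)=c(K)-n-(h-1)(N+h/2)$.
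\item[(ii)] Let $v\notin K$ and $s_K(v)\le h$. Every $K$-subgraph $H'$ of $G-v$ extends to a $K$-subgraph $H$ of $G$ with $\df(H)\le\df(H')$.
\item[(iii)] Let $S\subseteq K$ and $s=|S|$, and let $K'\supseteq K\setminus S$ be a clique of $G-S$. Let $p$ be either $0$ or the number of neighbors in $S$ of some vertex $v\in K'\setminus K$. Every $K'$-subgraph $H'$ of $G-S$ extends to a $K$-subgraph $H$ of $G$ with
\[
\df(H)=\df(H')+\frac{s(s+1-2h)}{2}-p.
\]
\end{itemize}
\end{lemma}

\begin{proof}
For (i), use $e(H_K)=(k+h)n-c(K)-\binom{k+h}{2}$ and $\binom{k+h}{2}-\binom{k+1}{2}=(h-1)(k+h/2)$.

For (ii), join $v$ to its neighbors in $K$. There are at least $k$ of them.

For (iii), add the vertices of $S$ one at a time, joining each to $K\setminus S$ and to the previously added vertices of $S$. This gives
\[
s(k+h-s)+\binom s2=sk-\frac{s(s+1-2h)}{2}
\]
new edges. If $p>0$, add the $p$ neighbors of $v$ first and join them to $v$ as well. In that case $(K\setminus S)\cup\{v\}$ is a clique of $H'$. So each vertex is simplicial when it is added.
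\end{proof}

For a clique $C$ of $G$ and a real number $\lambda$, let
\[
\gamma_\lambda(G,C)=n-c(C)+(|C|-k)\lambda.
\]
For a vertex $v$ and an integer $j$, let $a_j(v)=j+1-c_G(v)$.

\begin{lemma}\label{lem:pot}
Let $K$ be a clique of $G$ of any size, and let $j$ be an integer.
\begin{itemize}
\item[(i)] If $j\ge1$, then
\[
P_j(G,K)-P_{j-1}(G,K)=n-kj+\sum_{x\in K}(j-c(x))^+\ge\gamma_j(G,K).
\]
\item[(ii)] If $K'\supseteq K$ is a clique, then $P_j(G,K')\ge P_j(G,K)$.
\item[(iii)] If $v\notin K$ and $c(v)\ge c(x)$ for some $x\in S_K(v)$, then $P_j(G-v,K)\ge P_j(G,K)$.
\item[(iv)] If $x\in K$, then $P_j(G-x,K\setminus\{x\})=P_j(G,K)-g(a_j(x))$.
\item[(v)] If $z\notin K$ and $S=S_K(z)$, then
\[
P_j\big(G-S,(K\setminus S)\cup\{z\}\big)=P_j(G,K)+\tau\big(a_j(z)+|S|-1\big)-\sum_{x\in S}g(a_j(x)).
\]
\end{itemize}
\end{lemma}

\begin{proof}
Parts (i) and (ii) follow from $\tau(a)-\tau(a-1)=a^+$ and $\tau\ge0$. For the other parts, note that deleting a vertex $v$ decreases $jn-\nedg(G)$ by $j-(c(v)-1)=a_j(v)$.

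In (iii), the non-degree of each $y\in S_K(v)$ drops by one, and the other non-degrees in $K$ do not change. The potential therefore changes by
\[
-a_j(v)+\sum_{y\in S_K(v)}a_j(y)^+\ge a_j(x)-a_j(v)\ge0.
\]

In (iv), the non-degrees in $K\setminus\{x\}$ do not change. Hence the potential decreases by $a_j(x)+\tau(a_j(x)-1)=g(a_j(x))$.

For (v), apply (iv) to the vertices of $S$ in turn, and then add $z$ to the clique. Since $c_{G-S}(z)=c(z)-|S|$, the term contributed by $z$ is $\tau(a_j(z)+|S|-1)$.
\end{proof}

\subsection{Reduction rules}\label{sec:rules}

We prove Lemma~\ref{lem:main} by induction on the \emph{measure} $|V(G)|+|V(G)\setminus K|+\ell$, which is a positive integer. Let $(G,K,\ell,\delta)$ be a state, and put
\[
h=|K|-k,\qquad N=n-|K|,\qquad c^*=\max_{x\in K}c(x),\qquad \lambda=\frac{c(K)-n}{h}.
\]
Then $h\ge1$, $c^*\le N+1$ and $\gamma_\lambda(G,K)=0$.

We give six reduction rules and apply the first one that is applicable. A rule is \emph{safe} if it either outputs a solution, or produces a state of smaller measure such that each solution of the new state yields a solution of the current one. We show that all the rules are safe and that one of them always applies. The decrease of the measure is evident for the first five rules.

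\begin{reduction}\label{r:level}
Suppose that $c^*\le\ell$. If $H_K$ is a solution, output it. Otherwise, pass to $(G,K,\ell-1,\delta)$.
\end{reduction}

\begin{claim}
Reduction Rule~\ref{r:level} is safe.
\end{claim}

\begin{proof}
Suppose that $\df(H_K)\ge\delta$. By (S2), we have $(h-1)(N+h/2)\ge(h-1)\ell$. Thus Lemma~\ref{lem:lift}(i) gives $h\lambda\ge\delta+(h-1)\ell$. Since $c^*\le\ell$, Lemma~\ref{lem:pot}(i) yields
\[
P_\ell(G,K)-P_{\ell-1}(G,K)=h\ell-h\lambda\le\ell-\delta\le\tau(\ell-\delta)-\tau(\ell-1-\delta).
\]
Hence $P_{\ell-1}(G,K)>\tau(\ell-1-\delta)$. The same bound holds for $P_j(G,K)$ with $j\ge\ell$, because $\tau$ is nondecreasing. Condition (S2) is clearly preserved, and the two states have the same solutions.
\end{proof}

From now on, we have
\begin{equation}\label{eq:level}
\ell\le c^*-1\le N.
\end{equation}
In particular, (S2) is preserved by every operation that keeps $\ell$ and decreases $N$ by at most one.

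\begin{reduction}\label{r:grow}
If $s_K(v)=0$ for some vertex $v$, pass to $(G,K\cup\{v\},\ell,\delta)$.
\end{reduction}

\begin{reduction}\label{r:delete}
If there are $v\notin K$ and $x\in S_K(v)$ such that $s_K(v)\le h$ and $c(v)\ge c(x)$, pass to $(G-v,K,\ell,\delta)$.
\end{reduction}

\begin{reduction}\label{r:swap}
If $S_K(v)=\{x\}$ for some $v\notin K$, pass to $(G-x,(K\setminus\{x\})\cup\{v\},\ell,\delta)$.
\end{reduction}

\begin{claim}
Reduction Rules~\ref{r:grow}--\ref{r:swap} are safe.
\end{claim}

\begin{proof}
Each rule decreases $N$ by one, so (S2) is preserved.

Rule~\ref{r:grow} preserves (S1) by Lemma~\ref{lem:pot}(ii), and every $(K\cup\{v\})$-subgraph is a $K$-subgraph. Rule~\ref{r:delete} is safe by Lemmas~\ref{lem:pot}(iii) and~\ref{lem:lift}(ii).

In Rule~\ref{r:swap}, we have $c(v)<c(x)$, because Rule~\ref{r:delete} does not apply. Therefore $\tau(a_j(v))\ge\tau(a_j(x))\ge g(a_j(x))$ for all $j$, and (S1) is preserved by Lemma~\ref{lem:pot}(v). Solutions extend by Lemma~\ref{lem:lift}(iii) with $s=1$ and $p=0$.
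\end{proof}

Assume that none of these rules applies. Then every vertex outside $K$ has at least two non-neighbors in $K$. Together with \eqref{eq:count}, this gives
\begin{equation}\label{eq:two}
s_K(v)\ge2\ \text{ for all }v\notin K,\qquad h\lambda=\sum_{v\in V(G)}(s_K(v)-1)\ge N.
\end{equation}

\begin{reduction}\label{r:shrink}
If $c^*>\lambda+1$, choose $x\in K$ with $c(x)=c^*$ and pass to $(G-x,K\setminus\{x\},\ell,\delta)$.
\end{reduction}

\begin{claim}
Reduction Rule~\ref{r:shrink} is safe.
\end{claim}

\begin{proof}
If $h=1$, then $c^*\le N+1\le\lambda+1$ by \eqref{eq:two}. So $h\ge2$, and the new clique has at least $k+1$ vertices. The value of $N$ does not change, so (S2) holds.

For $\ell\le j\le c^*-1$, we have $a_j(x)\le0$, and $P_j$ does not decrease by Lemma~\ref{lem:pot}(iv). This range of $j$ is nonempty by \eqref{eq:level}. For $j\ge c^*$,
\[
\gamma_j(G-x,K\setminus\{x\})=c^*+(h-1)j-h\lambda-1\ge h(c^*-\lambda)-1>0.
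\]
By Lemma~\ref{lem:pot}(i), the new potentials increase from the index $c^*-1$ on. This proves (S1). Solutions extend by Lemma~\ref{lem:lift}(iii) with $s=1$ and $p=0$.
\end{proof}

Assume that Rule~\ref{r:shrink} does not apply either. Then
\begin{equation}\label{eq:lambda}
\ell\le c^*-1\le\lambda.
\end{equation}
If $v\notin K$ and $s_K(v)\le h$, then $c(v)\le c^*-1$, because $S_K(v)\neq\emptyset$ and Rule~\ref{r:delete} does not apply. Thus
\begin{equation}\label{eq:light}
c(v)\le\lambda\qquad\text{for all }v\notin K\text{ with }s_K(v)\le h.
\end{equation}

The last rule replaces several vertices of $K$ at once. The next two claims construct the new clique.

\begin{claim}\label{cl:z}
For $v\in V(G)$, let $\rho(v)=c(S_K(v))-c(v)-(s_K(v)-1)\lambda$. There is a vertex $z\notin K$ with $\rho(z)>0$.
\end{claim}

\begin{proof}
By \eqref{eq:count},
\[
\sum_{v\in V(G)}\rho(v)=\sum_{x\in K}c(x)^2-c(V(G))-h\lambda^2.
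\]
Let $j=\lfloor\lambda\rfloor$. By \eqref{eq:lambda}, we have $j\ge\ell$ and $j-c(x)\ge-1$ for all $x\in K$. Therefore,
\begin{align*}
0<2P_j(G,K)&=(2j+1)n-c(V(G))-kj(j+1)+\sum_{x\in K}(j-c(x))(j+1-c(x))\\
&=\sum_{x\in K}c(x)^2-c(V(G))+hj(j+1)-(2j+1)h\lambda\\
&=\sum_{v\in V(G)}\rho(v)+h(j-\lambda)(j+1-\lambda).
\end{align*}
The last term is at most zero, so $\rho(z)>0$ for some $z$. Since $\rho$ vanishes on $K$, we have $z\notin K$.
\end{proof}

Fix such a vertex $z$. Put $S=S_K(z)$, $s=|S|\ge2$ and $C_0=(K\setminus S)\cup\{z\}$. Then $C_0$ is a clique of size $k+h-s+1$, and
\[
\gamma_\lambda(G,C_0)=\gamma_\lambda(G,K)+\rho(z)>0.
\]

\begin{claim}\label{cl:extend}
There is a clique $C\supseteq C_0$ of size $\max\{k,|C_0|\}$ such that $\gamma_\lambda(G,C)>0$, and every $v\in C\setminus C_0$ satisfies $v\notin K$ and $s_K(v)\le h$. Moreover, $s\le2h$.
\end{claim}

\begin{proof}
Start with $C=C_0$. Suppose that $\gamma_\lambda(G,C)>0$ and $i=k-|C|\ge1$. By \eqref{eq:count},
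\[
\sum_{v\in V(G)}(1-s_C(v))=n-c(C)>i\lambda=\frac ih\sum_{v\in V(G)}(s_K(v)-1).
\]
So some vertex $v$ satisfies $1-s_C(v)>\frac ih(s_K(v)-1)$. The right side is nonnegative, since $s_K(v)\ge1$ for every vertex. It follows that
\begin{equation}\label{eq:v}
s_C(v)=0\qquad\text{and}\qquad i\,(s_K(v)-1)<h.
\end{equation}
In particular, $v$ is a common neighbor of $C$, and $s_K(v)\le h$. We have $v\notin K$, because $K\setminus S\subseteq C$ and $z$ has no neighbor in $S$. By \eqref{eq:light},
\[
\gamma_\lambda(G,C\cup\{v\})=\gamma_\lambda(G,C)+\lambda-c(v)>0.
\]
We add $v$ to $C$ and repeat until $|C|\ge k$.

If $s\le h+1$, then $s\le2h$. Otherwise, the first step of this procedure has $i=s-h-1\ge1$. Since $s_K(v)\ge2$ by \eqref{eq:two}, inequality \eqref{eq:v} gives $s-h-1<h$, that is, $s\le2h$.
\end{proof}

Let $G'=G-S$. The clique $C$ is disjoint from $S$. Deleting $S$ decreases both $n$ and the non-degree of $z$ by $s$, and it increases no non-degree. Hence
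\begin{equation}\label{eq:gamma}
\gamma_\lambda(G',C)\ge\gamma_\lambda(G,C)>0.
\end{equation}
If $|C|>k$, let $K'=C$. If $|C|=k$, then \eqref{eq:gamma} says that $c_{G'}(C)<|V(G')|$. In this case $C$ has a common neighbor $w$ in $G'$, and we let $K'=C\cup\{w\}$.

\begin{reduction}\label{r:jump}
If $h\ge2$, pass to $(G',K',\ell,\delta)$. If $h=1$, pass to $(G',K',\ell-1,\delta-1)$.
\end{reduction}

We have $|K'|\ge k+1$ and $|V(G')\setminus K'|\le|V(G')\setminus C_0|=N-1$, so the measure decreases. If $|K'|>k+1$, then $K'=C_0$, and (S2) follows from \eqref{eq:level}. It remains to check (S1) and to extend solutions. By Lemma~\ref{lem:pot}(ii), it suffices to check the inequalities in (S1) with $C$ in place of $K'$.

For an integer $j\le\lambda$, put $u_j=\lambda-j\ge0$ and $b_j=a_j(z)+s-1$. By \eqref{eq:lambda} and the definition of $\rho$,
\begin{equation}\label{eq:b}
a_j(x)\ge-u_j\ \text{ for all }x\in S,\qquad b_j=\rho(z)+\sum_{x\in S}a_j(x)+(s-1)u_j.
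\end{equation}

\begin{claim}
Reduction Rule~\ref{r:jump} is safe if $h\ge2$.
\end{claim}

\begin{proof}
Let $\ell\le j\le\lfloor\lambda\rfloor$. This range is nonempty by \eqref{eq:lambda}. We first show that
\[
\tau(b_j)\ge\sum_{x\in S}g(a_j(x)).
\]
This is clear if $a_j(x)\le0$ for all $x\in S$. Otherwise, at most $s-1$ of these numbers are negative, so \eqref{eq:b} gives $b_j\ge\sum_{x\in S}a_j(x)^+$. Then $\tau(b_j)\ge\sum_{x\in S}\tau(a_j(x))$, which suffices. By Lemma~\ref{lem:pot}(ii) and (v),
\[
P_j(G',C)\ge P_j(G',C_0)\ge P_j(G,K)>\tau(\ell-\delta).
\]
For $j>\lambda$, we have $\gamma_j(G',C)\ge\gamma_\lambda(G',C)>0$, since $|C|\ge k$. Thus $P_j(G',C)>P_{j-1}(G',C)$ by Lemma~\ref{lem:pot}(i). This proves (S1).

We extend solutions by Lemma~\ref{lem:lift}(iii). If $s\le2h-1$, then $s(s+1-2h)/2\le0$ and we take $p=0$. Otherwise, $s=2h$ by Claim~\ref{cl:extend}, and $s(s+1-2h)/2=h$. In this case $|C_0|=k-h+1<k$, so there is a vertex $v\in C\setminus C_0$. It lies in $K'\setminus K$ and has $p\ge s-s_K(v)\ge h$ neighbors in $S$. In both cases, the deficit does not increase.
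\end{proof}

\begin{claim}
Reduction Rule~\ref{r:jump} is safe if $h=1$.
\end{claim}

\begin{proof}
By Claim~\ref{cl:extend}, we have $s=2$, so $C=C_0$ and $|C|=k$. Write $S=\{x,y\}$. Lemma~\ref{lem:lift}(iii) with $p=0$ increases the deficit by one, which matches the change of $\delta$.

Now $\lambda$ and $\rho(z)$ are integers, and $\lambda\ge N$ by \eqref{eq:two}. Let $u=u_\ell$ and $b=b_\ell$. Note that $c_{G'}(z)=\ell-b$. Since $\ell\ge1$ and all non-degrees are positive, Lemma~\ref{lem:pot}(i) gives
\begin{align*}
P_\ell(G',C)-P_{\ell-1}(G',C)&=n-2-\sum_{v\in C}\min\{\ell,c_{G'}(v)\}\\
&\le n-2-(k-1)-(\ell-b^+)\\
&=N-\ell+b^+\le u+b^+.
\end{align*}
Combining this with Lemma~\ref{lem:pot}(v) and $\tau(b)-b^+=\tau(b-1)$, we obtain
\[
P_{\ell-1}(G',C)-P_\ell(G,K)\ge\tau(b-1)-u-g(a_\ell(x))-g(a_\ell(y)).
\]
By \eqref{eq:b} and $\rho(z)\ge1$, we have $b-1\ge a_\ell(x)+a_\ell(y)+u$ and $a_\ell(x),a_\ell(y)\ge-u$. So the right side is nonnegative by Observation~\ref{obs:tau}. Therefore,
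\[
P_{\ell-1}(G',C)\ge P_\ell(G,K)>\tau(\ell-\delta)=\tau\big((\ell-1)-(\delta-1)\big).
\]
Finally, $|C|=k$ implies that $\gamma_j(G',C)=\gamma_\lambda(G',C)>0$ for every $j$. By Lemma~\ref{lem:pot}(i), the potentials $P_j(G',C)$ increase from the index $\ell-1$ on. This proves (S1).
\end{proof}

\paragraph{Running time.}
Choosing and applying a rule requires only the non-degrees, the sets $S_K(v)$, and the procedure of Claim~\ref{cl:extend}. Condition (S1) never has to be tested. The extensions of Lemma~\ref{lem:lift} take polynomial time, and the number of steps is at most the initial measure, which is at most $2n+\ell$. This completes the proof of Lemma~\ref{lem:main}.

\section{The exact formula and its consequences}\label{sec:formula}

We first derive from Lemma~\ref{lem:main} a condition that involves only the numbers of vertices and edges.

\begin{lemma}\label{lem:lower}
Let $e(G)>t_k(n)$, and let $\ell\ge1$ and $\delta$ be integers such that
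\begin{equation}\label{eq:start}
\ell n-\nedg(G)-k\tau(\ell)>\tau(\ell-\delta).
\end{equation}
Then $G$ has a chordal subgraph with more than $kn-\binom{k+1}{2}-\delta$ edges, and one can be found in time polynomial in $n+\ell$.
\end{lemma}

\begin{proof}
Let $Y$ be the clique given by Proposition~\ref{prop:greedy}. Since $c(Y)<n$, it is contained in a clique $K$ of size $k+1$. Also, $\gamma_j(G,Y)=n-c(Y)>0$ for every $j$. By Lemma~\ref{lem:pot}(i) and (ii), for all $j\ge\ell$,
\[
P_j(G,K)\ge P_j(G,Y)\ge P_\ell(G,Y)\ge\ell n-\nedg(G)-k\tau(\ell)>\tau(\ell-\delta).
\]
Hence $(G,K,\ell,\delta)$ is a state, and Lemma~\ref{lem:main} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have $M(D)\ge m>t_k(n)$. The upper bound follows by taking a spanning subgraph with $m$ edges of the graph from Lemma~\ref{lem:upper} with $d=D$.

For the lower bound, let $G$ have $n$ vertices and $m$ edges, and put $\delta=D+1$. Note that $n>k$. By Lemma~\ref{lem:lower}, it suffices to find $\ell\in\{1,\dots,n\}$ satisfying \eqref{eq:start}.

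Suppose first that $\delta\ge n/k$, and let $\ell=\lfloor n/k\rfloor$. The right side of \eqref{eq:start} is zero. By \eqref{eq:turan}, the left side is $m-t_k(n)>0$.

Suppose now that $\delta<n/k$, and let $\ell=\lfloor(n+\delta)/(k+1)\rfloor$. Then $1\le\delta\le\ell\le n$. By the maximality of $D$, we have $m>M(\delta)$. By \eqref{eq:M} and \eqref{eq:turan}, this means that
\[
\nedg(G)<\ell(n+\delta)-(k+1)\tau(\ell)-\binom\delta2.
\]
Therefore,
\[
\ell n-\nedg(G)-k\tau(\ell)>\tau(\ell)-\ell\delta+\binom\delta2=\tau(\ell-\delta).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:plusone}]
Since $n>k$, we have $t_k(n)+1\le t_{k+1}(n)$. Let $p=\lceil n/k\rceil-1\ge1$, the largest integer below $n/k$. All parts of $T_k(n)$ have size $p$ or $p+1$, and at least one has size $p+1$.

Adding a part of size $p$ to $T_k(n)$ gives $T_{k+1}(n+p)$. Hence $\bar t_{k+1}(n+p)=\bar t_k(n)+\binom p2$, and $M(p)=t_k(n)$ by \eqref{eq:M}. Deleting a vertex from a part of size $p+1$ then gives $T_{k+1}(n+p-1)$ and removes $p$ non-edges. So
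\[
M(p-1)=M(p)+p-(p-1)=t_k(n)+1.
\]
Thus Theorem~\ref{thm:main} applies with $D=p-1=\lceil n/k\rceil-2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:deletion}]
If $r\le n$ and $n_1,\dots,n_r$ are the part sizes of $T_r(n)$, then
\begin{equation}\label{eq:shift}
t_r(n)-(r-1)n+\binom r2=\sum_{i<j}(n_i-1)(n_j-1)=t_r(n-r).
\end{equation}
By Lemma~\ref{lem:upper} with $k=r-1$ and $d=0$, we get $t_r(n)-\sigma(T_r(n))\ge t_r(n-r)$ for $2\le r\le n$. The same is trivially true for $r=1$.

Conversely, let $G$ have $n$ vertices and $m\ge1$ edges, and let $k$ and $D$ be as in Theorem~\ref{thm:main}. For an integer $d$ with $1\le d<n/k$, we have $n+d-1\ge(k+1)d$. So \eqref{eq:M} gives
\[
M(d-1)-M(d)=\Big\lfloor\frac{n+d-1}{k+1}\Big\rfloor-(d-1)\ge1.
\]
Hence $m+D\le M(D)+D\le M(0)=t_{k+1}(n)$. By Theorem~\ref{thm:main} and \eqref{eq:shift}, we obtain $m-\sigma(G)\le t_{k+1}(n-k-1)$. This proves the exact formula.

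For the asymptotic form, let $n\ge8$ and $r_0=\sqrt{n/2}\ge2$, and write $r=r_0+x$. The number $t_r(n-r)$ is at most
\[
\Big(1-\frac1r\Big)\frac{(n-r)^2}{2}=\frac{n^2}{2}-\sqrt2\,n^{3/2}+\frac{5n}{4}-\frac r2-\Big[x^2\Big(\frac nr-\frac12\Big)-r_0x\Big],
\]
and differs from this bound by $O(r)$. Since $r\le n$, the expression in square brackets is at least $r_0x\,(r_0x/r-1)$. It is therefore nonnegative if $x\le0$ or $x\ge2$, and it is $O(\sqrt n)$ in absolute value if $0\le x\le2$. This gives the upper estimate. The choice $r=\lceil r_0\rceil$ gives the lower one.
\end{proof}

\section{Conclusion}\label{sec:concl}

We determined the size of the largest chordal subgraph guaranteed by the numbers of vertices and edges, and showed that a subgraph of at least this size can be found in polynomial time. We end with three questions.

Which graphs satisfy $\sigma(G)=f(n,m)$? The most interesting case is $m=M(D)$, where one more edge increases the guarantee. A stability version of Theorem~\ref{thm:main} would also be of interest.

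Erd\H{o}s, Gy\'arf\'as, Ordman and Zalcstein~\cite{EGOZ89} also considered interval and threshold subgraphs. These classes are not closed under adding simplicial vertices, so Lemma~\ref{lem:lift} does not carry over. What are the corresponding functions for them?

Finally, Theorem~\ref{thm:main} gives a tight guarantee above which one can parameterize. Is the problem of deciding whether $\sigma(G)\ge f(n,m)+p$ fixed-parameter tractable in $p$?

\end{document}
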